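\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{mytheorem}[1]
 {\par\addvspace{\smallskipamount}\noindent\textbf{#1.}\ \em\ignorespaces}
 {\par\addvspace{\smallskipamount}}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\R{\mathcal R}
\def\Z{\mathbb Z}
\def\cy{\mathbf c}
\def\de{\mathbf d}
\def\n{\mathbf n}
\def\ext{{\operatorname{ext}}}
\def\Rext{\R_\ext}
\def\infs{\inf\nolimits_s}
\def\sups{\sup\nolimits_s}
\def\INF{t_{\inf}}
\def\SUP{t_{\sup}}
\def\cross{\operatorname{cr}}
\def\cab#1{\langle #1\rangle}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

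\title[Almost standard reduction systems in ultra summit sets]
{Almost standard reduction systems\\ in ultra summit sets of reducible braids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A curve system in the punctured disk is \emph{standard} if it consists of round circles, and \emph{almost standard} if some permutation braid makes it standard. Lee and Lee showed that if the outermost component of a reducible braid is simpler than the braid itself, then all elements of its ultra summit set have standard reduction systems.

We determine what is true without this hypothesis. If a reducible braid has summit canonical length at least two, then every element of its ultra summit set has an almost standard reduction system, which can be found from that element in polynomial time. No power of the braid is needed. The system can be taken standard unless the outermost component is pseudo-Anosov and has the same summit infimum as the whole braid. In summit canonical length one the statement fails: there are reducible permutation braids for which the number of permutation braids needed to standardize the unique reduction curve grows at least linearly with the braid index.
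\end{abstract}

\maketitle

\section{Introduction}

Let $D_n$ be the disk $|z|\le n+1$ with the points $1,\ldots,n$ removed, and regard the braid group $B_n$ as its mapping class group. We write $\alpha*\C$ for the image of a curve system $\C$ under a braid $\alpha$. A nonempty system of disjoint essential curves with $\alpha*\C=\C$ is a \emph{reduction system} of $\alpha$, and $\alpha$ is \emph{reducible} if it has one. A curve system $\C$ is \emph{standard} if its components are round circles up to isotopy, and \emph{almost standard} if $P*\C$ is standard for some permutation braid $P$. This paper answers the following question: once a reducible braid has been conjugated into its ultra summit set, must it have an almost standard reduction system?

\subsection{Motivation and previous works}

Benardete, Guti\'errez and Nitecki~\cite{BGN95} proved that \emph{some} element of the super summit set of a reducible braid has a standard reduction system. Summit sets can be exponentially large~\cite{Gon11}, so one wants a statement about \emph{every} element.

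The first such statement is the main theorem of Lee and Lee~\cite[Theorem~7.4]{LL08}. They attach to a non-periodic reducible braid $\alpha$ its outermost component $\alpha_\ext$. If $\alpha_\ext$ has larger summit infimum than $\alpha$, they find a standard reduction system for every ultra summit conjugate of $\alpha$. They obtain the same conclusion for split braids, and for a suitable power of $\alpha$ when $\alpha_\ext$ is periodic or is asymptotically simpler than $\alpha$. Their theorem does not apply when $\alpha_\ext$ is pseudo-Anosov and as complicated as $\alpha$, and then standard reduction systems need not exist.

Gonz\'alez-Meneses and Wiest~\cite{GW11} treat all non-periodic reducible braids. They allow almost standard curves, which they call round or almost round, and they replace the ultra summit set by a smaller set. They prove that, for some $m\le N^3-N^2$ with $N=n(n-1)/2$, a conjugate whose first $m$ powers all lie in sliding circuits has an almost standard curve in its canonical reduction system. For $n=4$ and curves enclosing three punctures, Calvez and Wiest~\cite{CW12} showed that the super summit set suffices. They also showed that this does not extend to $n\ge5$.

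The dynamical type of a braid can now be decided in polynomial time by methods based on the curve graph; see~\cite{Cal14,BW16} for fixed $n$ and \cite{Bar24} for varying surfaces. Those results do not describe the reduction curves of summit elements, which are our subject.

\subsection{Our results}

We use the following notation. Precise definitions are in \S2.
\begin{itemize}
\item $\infs(\alpha)$ and $\sups(\alpha)$ are the largest infimum and the smallest supremum in the conjugacy class of $\alpha$, and $\ell_s(\alpha)=\sups(\alpha)-\infs(\alpha)$ is the \emph{summit canonical length}. Periodic braids have $\ell_s\le1$, and non-periodic braids have $\ell_s\ge 1$.
\item $[\alpha]^U$ and $[\alpha]^U_\de$ are the ultra summit sets for cycling and for decycling.
\item $\R(\alpha)$ is the canonical reduction system, and $\Rext(\alpha)$ consists of its outermost curves. The components $Y$ of the complement of $\R(\alpha)$ are the \emph{pieces} of $\alpha$. The restriction of $\alpha$ to $Y$ has an asymptotic infimum $\INF(Y)$ and an asymptotic supremum $\SUP(Y)$.
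\end{itemize}

Our main result is the following.

\begin{mytheorem}{Theorem~\ref{thm:main}}
Let $\alpha$ be a reducible $n$-braid with $\ell_s(\alpha)\ge2$. Then every $\beta\in[\alpha]^U\cup[\alpha]^U_\de$ has an almost standard reduction system contained in $\R(\beta)$. More precisely, let $\beta\in[\alpha]^U$ and $q=\infs(\alpha)+1$, or let $\beta\in[\alpha]^U_\de$ and $q=\sups(\alpha)-1$.
\begin{enumerate}
\item[(i)] If $q\le\infs(\alpha_\ext)$ or $q\ge\sups(\alpha_\ext)$, in particular if $\alpha_\ext$ is periodic, then $\R(\beta)$ contains a standard reduction system of $\beta$.
\item[(ii)] If\/ $\infs(\alpha_\ext)<q<\sups(\alpha_\ext)$, then $\Rext(\beta)$ is almost standard.
\item[(iii)] If\/ $\INF(Y)<q<\SUP(Y)$ for a piece $Y$ other than the outermost one, then $\R(\beta)$ contains a standard reduction system of $\beta$.
\end{enumerate}
\end{mytheorem}

Thus, as soon as $\ell_s(\alpha)\ge2$, one needs neither the hypothesis on $\alpha_\ext$ of~\cite{LL08} nor the powers and sliding circuits of~\cite{GW11}. For $\beta\in[\alpha]^U$, the first alternative in (i) is the case treated by Lee and Lee. The second alternative and (iii) are further cases in which their conclusion holds. The same method shows that the \emph{entire} canonical reduction system of a rigid braid is almost standard (Corollary~\ref{cor:rigid}).

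There are exponentially many almost standard curves. The algorithm of~\cite{GW11} detects an invariant one when the braid is positive and the enclosed strands do not cross. We remove both restrictions and obtain the following.

\begin{mytheorem}{Theorem~\ref{thm:algorithm}}
Let $\alpha\in B_n$ with $\ell=\ell_s(\alpha)\ge2$. From the left normal form of any one element $\beta$ of\/ $[\alpha]^U\cup[\alpha]^U_\de$, one can decide in $O(n^7\ell)$ steps whether $\beta$ is reducible, and find a reduction system if it is.
\end{mytheorem}

The remaining hypothesis $\ell_s(\alpha)\ge2$ is necessary. The \emph{complexity} of a curve is the least number of permutation braids whose product makes it standard.

\begin{mytheorem}{Theorem~\ref{thm:one}}
Let $k,r\ge1$ and $n=16kr+8r+2$. There is a non-periodic reducible $n$-braid $\beta$ such that $\beta,\beta^2,\ldots,\beta^r$ are permutation braids, and the only reduction system of $\beta$ is a single curve of complexity at least $k$.
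\end{mytheorem}

A non-periodic permutation braid belongs to both of its ultra summit sets. So for $\ell_s=1$ no constant bounds the complexity, and the number of powers in the theorem of Gonz\'alez-Meneses and Wiest must in general grow at least linearly with $n$. We do not prove a matching upper bound on the complexity when $\ell_s=1$, and we do not estimate the number of cyclings needed to reach the ultra summit set.

\smallskip
The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item A closed cycling orbit of $\beta$ yields two commuting positive braids $A$ and $B$ whose powers have no common prefix. The braid $A$ is a power of the cycling commutator of~\cite{LL08}. If $A$ or $B$ is trivial on the outermost piece, then it is split, and the argument of Lee and Lee applies.
\item Let $T$ be a positive pure braid, let $C\in\R(T)$, and let $P$ be the minimal positive braid standardizing $C$. We prove that $T^kP^{-1}\Delta$ is positive for large $k$. The proof reduces to the case in which the strands inside $C$ do not cross, which is a proposition of~\cite{GW11}.
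\item If $C$ lies in both $\R(A)$ and $\R(B)$, we apply this to $A$ and to $B$ and take the greatest common prefix. It follows that $P^{-1}\Delta$ is positive, so $P$ is a permutation braid.
\end{itemize}

\subsection{Organization}
In \S2 we fix notation and state the results that we quote. In \S3 we describe almost standard curve systems geometrically and in terms of the lattice of braids. In \S4 we study reduction curves of positive braids, and in \S5 we construct the pair $A,B$. In \S6 we prove the main theorem and give the algorithm and examples. The two proofs postponed there occupy \S7 and \S8.

\section{Garside theory and canonical reduction systems}

Numbers of results in~\cite{LL08} and~\cite{GW11} refer to the arXiv versions. In a product of braids the right factor acts first, $\sigma_i$ is a clockwise half twist, and a strand is named after the puncture at which it starts.

\subsection{The lattice of braids}
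See~\cite{EM94,BGG07} for this material. Let $B_n^+$ be the monoid of positive braids and $\Delta$ the half twist. Write $\alpha\le\beta$ if $\alpha^{-1}\beta\in B_n^+$. This order makes $B_n$ a lattice with finite intervals; its operations are $\wedge$ and $\vee$. Left multiplication by any braid and right multiplication by $\Delta$ are lattice automorphisms, and $\Delta^2$ is central. The \emph{permutation braids} are the braids between $1$ and $\Delta$. They are the positive braids in which no two strands cross twice, and they are determined by their permutations.

Let $\inf(\alpha)$ be the largest $p$ with $\Delta^p\le\alpha$, and $\sup(\alpha)$ the smallest $s$ with $\alpha\le\Delta^s$. The \emph{left normal form} $\alpha=\Delta^pP_1\cdots P_\ell$, where $p=\inf(\alpha)$ and $p+\ell=\sup(\alpha)$, is defined by $\Delta^pP_1\cdots P_i=\alpha\wedge\Delta^{p+i}$. If $P\wedge Q=1$ and $P\ne1$, then $1\wedge P^{-1}Q=P^{-1}$, and hence
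\begin{equation}\label{eq:np}
\inf(P^{-1}Q)=-\sup(P).
\end{equation}

The limits $\INF(\alpha)=\lim\inf(\alpha^m)/m$ and $\SUP(\alpha)=\lim\sup(\alpha^m)/m=-\INF(\alpha^{-1})$ are conjugacy invariants, homogeneous under positive powers. By~\cite[Theorem~2.9]{LL08} they are rational with denominators at most $n(n-1)/2$, and
\begin{equation}\label{eq:floor}
\infs(\alpha)=\lfloor\INF(\alpha)\rfloor,\qquad
\sups(\alpha)=\lceil\SUP(\alpha)\rceil .
\end{equation}
It follows that $\alpha$ is periodic if and only if $\INF(\alpha)=\SUP(\alpha)$.

\subsection{Cycling}
Following Zheng~\cite{Zhe06}, for $q\in\Z$ put
$$\cy_q(\alpha)=(\alpha\wedge\Delta^q)^{-1}\,\alpha\,(\alpha\wedge\Delta^q),$$
and call $\alpha$ \emph{$q$-recurrent} if $\cy_q^m(\alpha)=\alpha$ for some $m\ge1$. The operation $\cy_q$ commutes with the involution $\tau(\alpha)=\Delta^{-1}\alpha\Delta$. The usual cycling and decycling are
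$\cy(\alpha)=\tau^{-\inf(\alpha)}\cy_{\inf(\alpha)+1}(\alpha)$ and $\de(\alpha)=\cy_{\sup(\alpha)-1}(\alpha)$.

The \emph{super summit set} $[\alpha]^S$ consists of the conjugates of $\alpha$ with infimum $\infs(\alpha)$ and supremum $\sups(\alpha)$. It is preserved by $\cy$ and $\de$. The periodic points of $\cy$ in $[\alpha]^S$ form the \emph{ultra summit set} $[\alpha]^U$ of Gebhardt~\cite{Geb05}, and those of $\de$ form $[\alpha]^U_\de$. The formulas above give the following.

\begin{lemma}\label{lem:recurrent}
The elements of\/ $[\alpha]^U$ are $(\infs(\alpha)+1)$-recurrent, and the elements of\/ $[\alpha]^U_\de$ are $(\sups(\alpha)-1)$-recurrent.
\end{lemma}

\subsection{Reducible braids}
Curves are simple, closed and essential, and are taken up to isotopy. A curve system is \emph{unnested} if no component encloses another. Distinct components of a system enclose distinct sets of punctures, so a pure braid preserving the system fixes each component.

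We use the cabling notation of~\cite{LL08}. A composition $\n=(n_1,\ldots,n_r)$ of $n$ divides the punctures into consecutive blocks, and $\C_\n$ is the system of round circles about the blocks of size at least two. For $\alpha_0\in B_r$, the braid $\cab{\alpha_0}_\n$ has $n_i$ parallel strands in place of the $i$-th strand of $\alpha_0$. For $\alpha_i\in B_{n_i}$, the braid $\alpha_1\oplus\cdots\oplus\alpha_r$ acts as $\alpha_i$ on the $i$-th block.

\begin{lemma}[{\cite[Lemmas 3.5 and 3.6]{LL08}}]\label{lem:cable}
The system $\alpha*\C_\n$ is standard if and only if $\alpha$ has the form $\cab{\alpha_0}_\n(\alpha_1\oplus\cdots\oplus\alpha_r)$. Such a braid is positive, or a permutation braid, if and only if all the $\alpha_i$ are. If $\alpha_0$ is pure, the two factors commute.
\end{lemma}

Call a curve \emph{$\alpha$-periodic} if it is fixed by a positive power of $\alpha$. The \emph{canonical reduction system} $\R(\alpha)$ consists of the $\alpha$-periodic curves that are disjoint from every $\alpha$-periodic curve~\cite{BLM83}. It is nonempty exactly when $\alpha$ is non-periodic and reducible. It is unchanged when $\alpha$ is raised to a nonzero power or multiplied by $\Delta^2$, and $\R(\gamma\alpha\gamma^{-1})=\gamma*\R(\alpha)$. In particular, a braid commuting with $\alpha$ preserves $\R(\alpha)$ and $\Rext(\alpha)$.

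Suppose $\R(\alpha)\ne\emptyset$. If $h^{-1}*\Rext(\alpha)=\C_\n$, then $h^{-1}\alpha h=\cab{\alpha_0}_\n(\alpha_1\oplus\cdots\oplus\alpha_r)$, and $\alpha_\ext=\alpha_0$ is the \emph{outermost component}. We only need its conjugacy class. It is periodic or pseudo-Anosov.

More generally, let $Y$ be a piece of $\alpha$, and let $\partial Y\subset\R(\alpha)$ consist of the curves bordering it. Choose $h$ with $h^{-1}*\partial Y$ standard. For a pure braid $\gamma$ preserving $\partial Y$, let $\gamma_Y$ be obtained from $h^{-1}\gamma h$ by keeping one strand for each puncture and each hole of $h^{-1}*Y$ (compare~\cite{Gon11}). This braid describes the restriction of $\gamma$ to $Y$. The map $\gamma\mapsto\gamma_Y$ is a homomorphism taking the full twist to the full twist, and a change of $h$ changes it by a conjugation. If $m\ge1$ and $\alpha^m$ is pure, then $(\alpha^m)_Y$ is periodic or pseudo-Anosov, and we put
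$$\INF(Y)=\INF((\alpha^m)_Y)/m,\qquad \SUP(Y)=\SUP((\alpha^m)_Y)/m .$$
These numbers do not depend on $m$ or $h$, and they are the same for the piece $\gamma*Y$ of $\gamma\alpha\gamma^{-1}$. For the outermost piece they are $\INF(\alpha_\ext)$ and $\SUP(\alpha_\ext)$.

A braid is \emph{split} if it is conjugate to some $\alpha_1\oplus\alpha_2$. We rely on the following two results.

\begin{theorem}[Lee and Lee {\cite[Lemma 6.1 and Corollary 6.3]{LL08}}]\label{thm:split}
\mbox{}
\begin{enumerate}
\item[(i)] Let $\alpha=\alpha_1\oplus\cdots\oplus\alpha_r\ne1$ with $r\ge2$ and $\alpha_i\in B_{n_i}$. If no $\alpha_i$ is split, then $\Rext(\alpha)=\C_\n$.
\item[(ii)] If\/ $T\ne1$ is positive and split, then $\Rext(T)$ is nonempty and standard.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gonz\'alez-Meneses and Wiest {\cite[Proposition 2.3]{GW11}}]\label{thm:GW}
Let $T$ be a positive braid and let $C\in\R(T)$ be fixed by $T$. If no two strands enclosed by $C$ cross in $T$, then $C$ is almost standard.
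\end{theorem}

\section{Almost standard curve systems}

\subsection{Vertically convex disks}
If $n$ points of the plane have distinct real parts, then sliding them vertically to the real axis identifies the curves in their complement with the curves in $D_n$. The \emph{diagram} of a permutation braid $P$ with permutation $\theta$ is the set of points $(c,\theta(c))$, $1\le c\le n$. When the diagram is turned clockwise through a right angle, any two points cross at most once, the crossings are positive, and the induced permutation is $\theta$. So this motion represents $P$. A curve in the diagram that represents $C$ before the turn represents $P*C$ after it.

A \emph{ray} is a horizontal or vertical half-line issuing from a puncture of the diagram. A curve system can be put in minimal position with all rays at once. Indeed, take a representative with the fewest intersections in total. If it formed a bigon with a ray, then pushing it across an innermost such bigon would lower the total: any other ray meets the straight side at most once, and if it does, it also meets the curved side.

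A disk is \emph{vertically convex} if it meets each vertical line in a connected, possibly empty, set. Suppose that $C$ bounds such a disk $K$. Give a puncture the \emph{sign} $0$ if it lies in $K$. Give any other puncture between the leftmost and rightmost punctures of $K$ the sign $+1$ or $-1$, according as it lies above or below $K$. The signs determine $C$. They are also determined by $C$, because a representative in minimal position cannot avoid both vertical rays at such a puncture.

For a single curve the next lemma is in~\cite[\S2]{GW11}.

\begin{lemma}\label{lem:convex}
For a curve system $\C$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is almost standard.
\item[(ii)] Each component of\/ $\C$ is almost standard.
\item[(iii)] Each component of\/ $\C$ is isotopic to the boundary of a vertically convex disk.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). If $P*C$ is standard, then $C$ bounds a rectangle in the diagram of $P$, so (ii) implies (iii).

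Assume (iii). In minimal position, each component meets each vertical line through a puncture at most twice. After straightening the arcs between these lines, all components bound vertically convex disks simultaneously. These disks and the punctures, viewed as one-point sets, form a forest under inclusion. Call two members \emph{siblings} if they have the same parent or are both maximal.

For siblings, write $K\prec K'$ if some vertical line meets both, with $K$ below $K'$. Then $K$ is below $K'$ on every vertical line meeting both. The relation $\prec$ has no cycle. For in a shortest cycle, take the member whose rightmost point is farthest to the left. The vertical line through that point meets both of its neighbors in the cycle, so the member can be omitted.

Extend $\prec$ to a linear order on each set of siblings, and order the punctures lexicographically. Let $\theta(c)$ be the rank of $c$, and $P$ the permutation braid of $\theta$. For each component $C$, the enclosed punctures have consecutive ranks. The punctures of sign $+1$ have higher ranks and those of sign $-1$ lower ranks. So in the diagram of $P$ the curve $C$ has the same signs as a rectangle about its punctures, and this rectangle is standard after the turn. Hence $P*\C$ is standard.
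\end{proof}

\subsection{Standardizers}
For a curve system $\C$, possibly empty, put
$$X(\C)=\{g\in B_n: g^{-1}*\C\text{ is standard}\}.$$
Then $X(\C)\Delta=X(\C)$ and $\gamma X(\C)=X(\gamma*\C)$. By~\cite[Theorem~4.2]{LL08}, the positive braids that standardize $\C$ form a sublattice for the suffix order. Taking inverses and multiplying by powers of $\Delta^2$, we see that $X(\C)$ is closed under $\wedge$ and $\vee$.

For any braid $g$, the elements of $X(\C)$ below $g$ form a nonempty set closed under $\vee$. Since intervals are finite, it has a greatest element $\pi_\C(g)$. Put $h_\C=\pi_\C(1)$. Thus $h_\C^{-1}$ is the minimal standardizer of $\C$ in the sense of~\cite{LL08}.

\begin{lemma}\label{lem:proj}
Let $h=h_\C$, and let $\gamma$ and $\gamma'$ preserve $\C$.
\begin{enumerate}
\item[(i)] $\C$ is standard if and only if\/ $1\le h$, and almost standard if and only if\/ $1\le h\Delta$.
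\item[(ii)] $\pi_\C(\gamma)=\gamma h$. In particular, $h\le\gamma h$ if $\gamma$ is positive.
\item[(iii)] If $\gamma\wedge\gamma'=1$, then $\gamma h\wedge\gamma'h=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
A braid $P$ is a permutation braid if and only if $P^{-1}\le1\le P^{-1}\Delta$. With the maximality of $h$ this gives (i). The map $\pi_\C$ preserves the order, and left multiplication by $\gamma$ preserves both the order and $X(\C)$. This gives (ii). Since $X(\C)$ is closed under $\wedge$, we have $\pi_\C(\gamma\wedge\gamma')=\pi_\C(\gamma)\wedge\pi_\C(\gamma')$, which gives (iii).
\end{proof}

The next lemma, a version of which appears in~\cite{CW12}, is needed only for the algorithm.

\begin{lemma}\label{lem:factors}
Let $\C$ be an almost standard reduction system of a braid $\alpha$ with left normal form $\Delta^pP_1\cdots P_\ell$. Then $(P_{i+1}\cdots P_\ell)*\C$ is almost standard for $0\le i\le\ell$.
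\end{lemma}

\begin{proof}
Put $h=h_\C$, $g=\alpha\wedge\Delta^{p+i}$ and $h'=\alpha h\wedge h\Delta^{p+i}\in X(\C)$. From $h\le1\le h\Delta$ we get $h'\le g\le h'\Delta$. So $h'^{-1}g$ is a permutation braid, and it standardizes $g^{-1}*\C=(g^{-1}\alpha)*\C$.
\end{proof}

\section{Reduction curves of positive braids}

For a pure braid $T$, let $\Gamma(T)$ be the graph on the punctures in which two punctures are joined if their strands have nonzero linking number. Let $\Gamma(T,C)$ be the subgraph induced on the punctures enclosed by a curve $C$. These graphs are unchanged by taking positive powers of $T$, and $\gamma$ carries $\Gamma(T,C)$ to $\Gamma(\gamma T\gamma^{-1},\gamma*C)$.

If $T$ is split, then $\Gamma(T)$ is disconnected. If $T$ is positive, then strands in different components of $\Gamma(T)$ do not cross. In this case the components are blocks of consecutive punctures, and $T$ is the direct sum of its restrictions to them.

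\begin{lemma}\label{lem:absorb}
Let $T$ be a positive pure braid, and let $\C$ be an unnested reduction system of $T$ such that $\Gamma(T,C)$ is connected for each $C\in\C$. Then $1\le T^kh_\C$ for all large $k$.
\end{lemma}

\begin{proof}
Put $h=h_\C$ and $h^{-1}*\C=\C_\n$. By Lemmas~\ref{lem:proj}~(ii) and~\ref{lem:cable},
$$h^{-1}Th=\cab{T_0}_\n\, S,\qquad S=T_1\oplus\cdots\oplus T_r,$$
where the two factors are positive and commute. Let $U=hSh^{-1}$. The sequences $U^kh=hS^k$ and $T^kh$ are increasing, and
\begin{equation}\label{eq:chain}
h\le U^kh\le T^kh\le T^k\qquad(k\ge0).
\end{equation}
Each $\Gamma(T_i)$ is connected, so no positive power of $T_i$ is split. By Theorem~\ref{thm:split}~(i), $U^j$ is a nontrivial split braid with $\Rext(U^j)=\C$ for every $j\ge1$.

Consider the increasing sequence $v_k=1\vee U^kh$. Choose $N\ge0$ with $1\le h\Delta^N$. Then $U^kh\le v_k\le U^kh\Delta^N$, so $U^{-k}v_k$ lies in the finite interval between $h$ and $h\Delta^N$. Hence $U^{-k}v_k=U^{-k-j}v_{k+j}$ for some $k\ge0$ and $j\ge1$, and
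$$v_k^{-1}U^jv_k=v_k^{-1}v_{k+j}$$
is positive. By Theorem~\ref{thm:split}~(ii), the system $\Rext(v_k^{-1}U^jv_k)=v_k^{-1}*\C$ is standard. That is, $v_k\in X(\C)$.

By (\ref{eq:chain}) and the positivity of $T$ we have $v_k\le T^k$. Therefore
$$1\le v_k\le\pi_\C(T^k)=T^kh .$$
Since $T^kh$ increases with $k$, the lemma follows.
\end{proof}

For a curve of the canonical reduction system we can drop the connectedness at the cost of one factor $\Delta$.

\begin{proposition}\label{prop:positive}
Let $T$ be a positive pure braid and $C\in\R(T)$. Then $1\le T^kh_C\Delta$ for all large $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:absorb} we may assume that $\Gamma(T,C)$ is disconnected. The braid $h_C^{-1}Th_C$ is positive and fixes the standard curve $h_C^{-1}*C$. The braid inside this curve is the direct sum of its restrictions to the components of its graph. Take the round circles about those components that have at least two vertices, and let $\D$ be their image under $h_C$. Then $\D$ is an unnested $T$-invariant system lying inside $C$. Its curves enclose exactly the components of $\Gamma(T,C)$ with at least two vertices.

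Put $g=h_\D$. By Lemma~\ref{lem:absorb}, or trivially if $\D$ is empty,
\begin{equation}\label{eq:blocks}
1\le T^kg\qquad\text{for all large }k.
\end{equation}
Let $g^{-1}*\D=\C_\n$ and $g^{-1}Tg=\cab{T_0}_\n(T_1\oplus\cdots\oplus T_r)$, so that $T_0\in B_r$ is positive and pure. Shrinking the disks bounded by $\C_\n$ to punctures turns $g^{-1}*C$ into a curve $\bar C$ of $D_r$ fixed by $T_0$. It encloses one puncture for each component of $\Gamma(T,C)$, and it does not enclose all punctures, so it is essential. The strands of $T_0$ inside $\bar C$ have pairwise linking number zero, so they do not cross.

Moreover $\bar C\in\R(T_0)$. Indeed, a $T_0$-periodic curve crossing $\bar C$, viewed as a curve of $D_n$ lying outside $\C_\n$, would be a $(g^{-1}Tg)$-periodic curve crossing $g^{-1}*C$.

By Theorem~\ref{thm:GW}, some permutation braid $P_0\in B_r$ standardizes $\bar C$. Then $P=\cab{P_0}_\n$ is a permutation braid standardizing $g^{-1}*C$, so $gP^{-1}\in X(C)$. As $gP^{-1}\le g\le1$, we have $gP^{-1}\le h_C$. Hence $g\le gP^{-1}\Delta\le h_C\Delta$, and (\ref{eq:blocks}) completes the proof.
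\end{proof}

\section{Coprime pairs of positive braids}

\begin{definition}
A \emph{coprime pair} is a pair $(A,B)$ of commuting positive pure braids such that $A^k\wedge B^k=1$ for all $k\ge1$.
\end{definition}

The following proposition is the key to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:key}
Let $(A,B)$ be a coprime pair.
\begin{enumerate}
\item[(i)] The system $\R(A)\cap\R(B)$ is almost standard.
\item[(ii)] If $A$ and $B$ fix a curve $C$, and $\Gamma(A,C)$ and $\Gamma(B,C)$ are connected, then $C$ is standard.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $C\in\R(A)\cap\R(B)$ and $h=h_C$. By Proposition~\ref{prop:positive} and Lemma~\ref{lem:proj}~(iii), for large $k$,
$$1\le A^kh\Delta\wedge B^kh\Delta=(A^kh\wedge B^kh)\Delta=h\Delta .$$
So $C$ is almost standard by Lemma~\ref{lem:proj}~(i). Now apply Lemma~\ref{lem:convex}.

(ii) In the same way, Lemma~\ref{lem:absorb} gives $1\le A^kh_C\wedge B^kh_C=h_C$.
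\end{proof}

\begin{lemma}\label{lem:signs}
Let $(A,B)$ be a coprime pair. Then $A\ne1$ if and only if\/ $\INF(A^{-1}B)<0$, and $B\ne1$ if and only if\/ $\SUP(A^{-1}B)>0$. If $A\ne1$ and $B\ne1$, then none of $A$, $B$ and $A^{-1}B$ is periodic.
\end{lemma}

\begin{proof}
If $A=1$, then $A^{-1}B$ is positive. If $A\ne1$, then $\inf(A^{-k}B^k)=-\sup(A^k)$ by (\ref{eq:np}), and counting crossings gives $\sup(A^k)\ge k/\binom n2$. This proves the first equivalence, and the second is symmetric.

Suppose $A,B\ne1$. Then $\INF(A^{-1}B)<\SUP(A^{-1}B)$, so $A^{-1}B$ is not periodic. If $A$ were periodic, then $\Delta\le A^k$ for some $k$, and $A^k\wedge B^k\ne1$. The same applies to $B$.
\end{proof}

We now construct coprime pairs from closed orbits. For ordinary cycling, the product $z$ of the conjugators along the orbit and its complement $B$ in $\beta^m$ were studied by Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGG07}, and $A$ is a power of the cycling commutator of~\cite{LL08}. The symmetric treatment of denominator and numerator is in the spirit of the swap operation of Gonz\'alez-Meneses and Marin~\cite{GM22}.

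\begin{proposition}\label{prop:pair}
Let $\beta$ be $q$-recurrent. There are an even integer $m\ge2$ and a coprime pair $(A,B)$ of braids commuting with $\beta$ such that
$$A^{-1}B=\Delta^{-mq}\beta^m\qquad\text{and}\qquad \R(A)\cup\R(B)\subset\R(\beta).$$
\end{proposition}

\begin{proof}
Define $g_0=1$ and
\begin{equation}\label{eq:rec}
g_{k+1}=\beta g_k\wedge g_k\Delta^q .
\end{equation}
By induction, $g_k^{-1}\beta g_k=\cy_q^k(\beta)$. Choose $m\ge1$ with $\cy_q^m(\beta)=\beta$. Then $z=g_m$ commutes with $\beta$, and $g_{k+m}=zg_k$ for $k\ge0$. Use this identity to define $g_k$ for all $k\in\Z$; the relation (\ref{eq:rec}) remains valid. After replacing $m$ by a multiple, $m$ is even and $z$ and $\beta^m$ are pure. Put
$$A=z^{-1}\Delta^{mq},\qquad B=z^{-1}\beta^m .$$
These pure braids commute with each other and with $\beta$, and $A^{-1}B=\Delta^{-mq}\beta^m$.

For $i,j\ge0$ let $G(i,j)=\beta^jg_{-i-j}\Delta^{iq}$. By (\ref{eq:rec}),
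\begin{equation}\label{eq:grid}
G(i,j)=G(i+1,j)\wedge G(i,j+1).
\end{equation}
In particular $G$ is increasing in each variable. We have $G(0,0)=1$, $G(km,0)=A^k$ and $G(0,km)=B^k$, so $A$ and $B$ are positive. Let $w=A^k\wedge B^k$, and consider the square $0\le i,j\le km$. The inequality $w\le G(i,j)$ holds when $i=km$ or $j=km$. By (\ref{eq:grid}) and descending induction on $i+j$, it holds on the whole square. Hence $w=1$, and $(A,B)$ is a coprime pair.

We claim that every $\beta$-periodic curve $C$ is $A$-periodic and $B$-periodic. Let $\beta^d*C=C$ with $d\ge1$. Choose $h\in X(C)$ and $N$ with $\Delta^{-N}\le h\le\Delta^N$. For each positive multiple $k$ of $d$, the curves $A^k*C$ and $B^k*C$ coincide; call this curve $C_k$. The braid $A^kh\wedge B^kh$ belongs to $X(C_k)$, and it lies between $\Delta^{-N}$ and $\Delta^N$ because $A^k\wedge B^k=1$. There are finitely many such braids and finitely many standard curves. So there are finitely many curves $C_k$, which proves the claim.

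Since $\beta$ preserves $\R(A)$, the curves of $\R(A)$ are $\beta$-periodic. By the claim they are disjoint from every $\beta$-periodic curve. Thus $\R(A)\subset\R(\beta)$, and likewise $\R(B)\subset\R(\beta)$.
\end{proof}

\begin{lemma}\label{lem:piece}
In the situation of Proposition~\ref{prop:pair}, let $\R(\beta)\ne\emptyset$ and let $Y$ be a piece of $\beta$. Define $A_Y$ and $B_Y$ using $h=h_{\partial Y}$. Then $(A_Y,B_Y)$ is a coprime pair. Moreover, $A_Y\ne1$ if and only if\/ $\INF(Y)<q$, and $B_Y\ne1$ if and only if\/ $\SUP(Y)>q$.
\end{lemma}

\begin{proof}
The braids $A$ and $B$ are pure and commute with $\beta$, so they fix each curve of $\partial Y$. By Lemma~\ref{lem:proj}~(iii), the braids $h^{-1}A^kh$ and $h^{-1}B^kh$ are positive and their meet is $1$. Hence $A_Y$ and $B_Y$ are positive. They are also pure, and they commute.

Apply Lemma~\ref{lem:cable} to the outer boundary of $h^{-1}*Y$, if it is essential, and then to the holes. This shows that the cable of $A_Y^k$, placed on the strands inside the outer boundary, is a prefix of $h^{-1}A^kh$. The same holds for $B$. If some $\sigma_i$ were a prefix of both $A_Y^k$ and $B_Y^k$, its cable would be a nontrivial common prefix of $h^{-1}A^kh$ and $h^{-1}B^kh$. So $(A_Y,B_Y)$ is a coprime pair.

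Finally, $\INF(A_Y^{-1}B_Y)=m(\INF(Y)-q)$, and similarly for $\SUP$. Apply Lemma~\ref{lem:signs}.
\end{proof}

\section{Ultra summit sets of reducible braids}

We first treat arbitrary recurrent braids, which need not lie in their super summit sets. Part (i) below contains~\cite[Theorem~7.4~(i), (ii)]{LL08}.

\begin{theorem}\label{thm:recurrent}
Let $\beta$ be a non-periodic reducible braid which is $q$-recurrent.
\begin{enumerate}
\item[(i)] If\/ $\infs(\beta)<q\le\infs(\beta_\ext)$ or $\sups(\beta_\ext)\le q<\sups(\beta)$, then $\R(\beta)$ contains a standard reduction system of $\beta$.
\item[(ii)] Let $Y$ be a piece of $\beta$ with $\INF(Y)<q<\SUP(Y)$. Then $\partial Y$ is almost standard. If\/ $Y$ is not the outermost piece, then its outer boundary curve is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(A,B)$ be given by Proposition~\ref{prop:pair}.

(i) Suppose $\infs(\beta)<q\le\infs(\beta_\ext)$, and let $Y$ be the outermost piece. By (\ref{eq:floor}) we have $\INF(\beta)<q\le\INF(Y)$. So $A\ne1$ by Lemma~\ref{lem:signs}, and $A_Y=1$ by Lemma~\ref{lem:piece}. Thus $A$ is a nontrivial positive split braid, and $\Rext(A)$ is nonempty and standard by Theorem~\ref{thm:split}~(ii). This system is preserved by $\beta$ and contained in $\R(\beta)$. In the other case, use $B$ in place of $A$.

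(ii) By Lemma~\ref{lem:piece}, $A_Y\ne1$ and $B_Y\ne1$. By Lemma~\ref{lem:signs}, none of $A_Y$, $B_Y$ and $(\beta^m)_Y$ is periodic. Hence $(\beta^m)_Y$ is pseudo-Anosov. It preserves $\R(A_Y)$ and $\R(B_Y)$, so these are empty, and $A_Y$ and $B_Y$ are pseudo-Anosov as well.

A curve crossing $\partial Y$ meets $Y$ in essential arcs, and a pseudo-Anosov class has no periodic essential arc. Therefore $\partial Y\subset\R(A)\cap\R(B)$, and $\partial Y$ is almost standard by Proposition~\ref{prop:key}~(i).

Suppose that $Y$ has an outer boundary curve $C\in\R(\beta)$. The positive braid $A_Y$ is pseudo-Anosov and hence not split, so $\Gamma(A_Y)$ is connected. Two punctures inside $C$ that correspond to different strands of $A_Y$ have the same linking number in $A$ as those strands. So $\Gamma(A,C)$ is connected, and so is $\Gamma(B,C)$. By Proposition~\ref{prop:key}~(ii), $C$ is standard.
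\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a reducible $n$-braid with $\ell_s(\alpha)\ge2$. Then every $\beta\in[\alpha]^U\cup[\alpha]^U_\de$ has an almost standard reduction system contained in $\R(\beta)$. More precisely, let $\beta\in[\alpha]^U$ and $q=\infs(\alpha)+1$, or let $\beta\in[\alpha]^U_\de$ and $q=\sups(\alpha)-1$.
\begin{enumerate}
\item[(i)] If $q\le\infs(\alpha_\ext)$ or $q\ge\sups(\alpha_\ext)$, in particular if $\alpha_\ext$ is periodic, then $\R(\beta)$ contains a standard reduction system of $\beta$.
\item[(ii)] If\/ $\infs(\alpha_\ext)<q<\sups(\alpha_\ext)$, then $\Rext(\beta)$ is almost standard.
\item[(iii)] If\/ $\INF(Y)<q<\SUP(Y)$ for a piece $Y$ other than the outermost one, then $\R(\beta)$ contains a standard reduction system of $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\ell_s(\alpha)\ge2$, the braid $\beta$ is not periodic and $\infs(\beta)<q<\sups(\beta)$. It is $q$-recurrent by Lemma~\ref{lem:recurrent}.

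Statement (i) is now Theorem~\ref{thm:recurrent}~(i). It covers periodic $\alpha_\ext$, because then $\ell_s(\alpha_\ext)\le1$. By (\ref{eq:floor}), statement (ii) is Theorem~\ref{thm:recurrent}~(ii) for the outermost piece. One of (i) and (ii) always applies, which gives the first assertion.

For (iii), consider all pieces $Y$ of $\beta$, other than the outermost one, with $\INF(Y)<q<\SUP(Y)$. They are permuted by $\beta$, so their outer boundary curves form a reduction system. It is standard by Theorem~\ref{thm:recurrent}~(ii).
\end{proof}

The set of sliding circuits is contained in $[\alpha]^U$~\cite{GG10}. So the main theorem of~\cite{GW11} holds with $m=1$ whenever $\ell_s(\alpha)\ge2$.

Put $\iota(\gamma)=\gamma\Delta^{-\inf(\gamma)}\wedge\Delta$. A braid $\beta$, not a power of $\Delta$, is \emph{rigid} if $\iota(\beta)\wedge\iota(\beta^{-1})=1$. In that case $\beta^j$ is rigid for all $j\ge1$, with infimum $j\inf(\beta)$ and supremum $j\sup(\beta)$~\cite{BGG07}. For non-periodic reducible rigid braids, it is shown in~\cite{GW11} that some curve of $\R(\beta)$ is almost standard, and that a curve with pseudo-Anosov interior braid is standard. Theorem~\ref{thm:recurrent}~(ii) is a counterpart of the second fact for recurrent braids. The first can be strengthened as follows.

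\begin{corollary}\label{cor:rigid}
If $\beta$ is rigid, then the whole system $\R(\beta)$ is almost standard.
\end{corollary}

\begin{proof}
Choose an even $m\ge2$ with $\beta^m$ pure. Put $A=\beta^{-m}\Delta^{m\sup(\beta)}$ and $B=\beta^m\Delta^{-m\inf(\beta)}$. Then $A^k\wedge B^k\wedge\Delta=\iota(\beta^{-mk})\wedge\iota(\beta^{mk})=1$, so $(A,B)$ is a coprime pair. Since $\R(A)=\R(B)=\R(\beta)$, Proposition~\ref{prop:key}~(i) applies.
\end{proof}

We turn to the algorithm. Given a word $P_l\cdots P_1$ in permutation braids, call a curve $C$ \emph{visible} for this word if $(P_l\cdots P_1)*C=C$ and $(P_t\cdots P_1)*C$ is almost standard for all $t$. The following is proved in \S\ref{sec:search}.

\begin{proposition}\label{prop:search}
Given a word of length $l$ in permutation $n$-braids and a set $J$ of at least two punctures, one can decide in $O(n^3l)$ steps whether some visible curve encloses all the punctures of $J$, and find such a curve if there is one.
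\end{proposition}

\begin{theorem}\label{thm:algorithm}
Let $\alpha\in B_n$ with $\ell=\ell_s(\alpha)\ge2$. From the left normal form of any one element $\beta$ of\/ $[\alpha]^U\cup[\alpha]^U_\de$, one can decide in $O(n^7\ell)$ steps whether $\beta$ is reducible, and find a reduction system if it is.
\end{theorem}

\begin{proof}
After removing a power of $\Delta^2$, the normal form is a word $w$ in at most $\ell+1$ permutation braids. Proceed as follows.
\begin{description}
\item[Step 1] If $\beta$ has a standard reduction system, return it.
\item[Step 2] For each pair $J$ of punctures and each $r\le n/2$, apply Proposition~\ref{prop:search} to $w^r$ and $J$. Call the two punctures \emph{related} if a curve is found for some $r$. If no two punctures are related, return ``$\beta$ is not reducible''.
\item[Step 3] For each class $J$ of related punctures, find a curve enclosing $J$ that is visible for some $w^r$ with $r\le n/2$. Return these curves.
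\end{description}
Step 1 is done as in~\cite{BGN95}. A standard reduction system stays standard after each factor of $w$ (see also~\cite[Theorem~3.8]{LL08}). So it suffices to follow each of the $O(n^2)$ blocks of consecutive punctures through at most $n/2$ copies of $w$.

If $\beta$ is not reducible, then it is pseudo-Anosov, and Steps 1 and 2 find nothing. Suppose that $\beta$ is reducible and that Step 1 finds nothing. Then we are in case (ii) of Theorem~\ref{thm:main}, so $\beta_\ext$ is pseudo-Anosov and $\Rext(\beta)$ is almost standard. This system has at most $n/2$ components. By Lemma~\ref{lem:factors}, each of them is visible for some $w^r$ with $r\le n/2$. On the other hand, since $\beta_\ext$ is pseudo-Anosov, every $\beta$-periodic curve is equal to or enclosed by a component of $\Rext(\beta)$. Hence two punctures are related exactly when one component of $\Rext(\beta)$ encloses both, and Step 3 returns $\Rext(\beta)$.

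Proposition~\ref{prop:search} is applied $O(n^3)$ times, to words of length $O(n\ell)$.
\end{proof}

If $\alpha$ is non-periodic and $\ell_s(\alpha)=1$, the two theorems apply to a power of $\alpha$. Indeed, write $\INF(\alpha)=a/b<c/d=\SUP(\alpha)$ with $1\le b,d\le n(n-1)/2$. Then $\INF(\alpha^{b+d})<a+c<\SUP(\alpha^{b+d})$, so $\ell_s(\alpha^{b+d})\ge2$.

\medskip
In the rest of this section we show that the first assertion of Theorem~\ref{thm:main} is sharp in three respects. First, ``almost standard'' cannot be replaced by ``standard''.

\begin{example}
The $7$-braid $\beta$ of~\cite[Example~7.7]{LL08}, due to Gonz\'alez-Meneses and Wiest, is reducible. For every $j\ge1$, the power $\beta^j$ lies in both of its ultra summit sets, has $\ell_s(\beta^j)=j$, and has no standard reduction system.
\end{example}

To bound complexities from below, let $\cross_\gamma(a,c)$ be the signed number of crossings of the strands $a$ and $c$ in $\gamma$. It lies between $\inf(\gamma)$ and $\sup(\gamma)$.

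\begin{lemma}\label{lem:cross}
Let $C$ enclose the punctures $a$ and $b$ but not $c$. Then $\cross_\gamma(a,c)-\cross_\gamma(b,c)$ takes the same value for all braids $\gamma$ such that $\gamma*C$ is standard.
\end{lemma}

\begin{proof}
Two such braids differ by a braid sending a standard curve to a standard curve. By Lemma~\ref{lem:cable}, in this braid all the enclosed strands cross a given outside strand equally often.
\end{proof}

Second, the ultra summit set cannot be replaced by the super summit set. That the latter is too large for $n\ge5$ was observed in~\cite{CW12}. The following family shows that it does not help to require all powers to lie in their super summit sets.

\begin{example}
Let $k\ge2$, $N=4k+2$ and $\n=(3,1,1)$, and write $\Delta_j$ for the half twist on $j$ strands. The pure $3$-braids
$$E=\sigma_1^{2k}\sigma_2^2,\qquad
F=(\sigma_2\sigma_1^2\sigma_2)^k\sigma_2^2=\Delta_3^{2k}\sigma_1^{-2k}\sigma_2^2$$
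are products of $2k+2$ permutation braids. They are pseudo-Anosov, since their images in $SL_2(\Z)$ have traces $2-4k$ and $\pm(2+4k)$. So the only reduction system of
$$\alpha=\cab{E}_\n(\Delta_3^NF^{-1}\oplus1\oplus1)\in B_5$$
is $\C_\n$. Put $u=\sigma_3^{2k}$. Both $\Delta_3^NF^{-1}$ and $\Delta_3^NE^{-1}$ have the prefix $\Delta_3^{2k}$, so
\begin{align*}
\alpha&\ge\cab{\sigma_1^{2k}}_\n(\Delta_3^{2k}\oplus1\oplus1)=\Delta_4^{2k}\oplus1\ge u,\\
\alpha^{-1}\Delta^N&=\cab{\Delta_3^NE^{-1}}_\n(F\oplus1\oplus1)\ge\Delta^{2k}\sigma_1^{-2k}\ge u .
\end{align*}
The last inequality holds because $\sigma_1\sigma_3$ is a permutation braid. Hence $\beta=u^{-1}\alpha u$ satisfies $1\le\beta^j\le\Delta^{jN}$ for all $j\ge1$. Since $\cross_\alpha(1,5)=0$ and $\cross_\alpha(1,2)=N$, no conjugate of $\alpha^j$ satisfies better bounds. So $\beta^j\in[\alpha^j]^S$ for all $j\ge1$. By Lemma~\ref{lem:cross} with $(a,b,c)=(3,1,4)$, the only reduction curve $u^{-1}*\C_\n$ of $\beta$ has complexity $2k=\ell_s(\alpha)/2-1$.
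\end{example}

Third, the hypothesis $\ell_s(\alpha)\ge2$ cannot be dropped. The following is proved in \S\ref{sec:one}.

\begin{theorem}\label{thm:one}
Let $k,r\ge1$ and $n=16kr+8r+2$. There is a non-periodic reducible $n$-braid $\beta$ such that $\beta,\beta^2,\ldots,\beta^r$ are permutation braids, and the only reduction system of $\beta$ is a single curve of complexity at least $k$.
\end{theorem}

The braids $\beta^j$ with $j\le r$ are fixed by cycling and decycling. Those with $2j\le r$ are also fixed by cyclic sliding, which conjugates $\beta^j$ by $\iota(\beta^j)\wedge\iota(\beta^{-j})=\beta^j$. Taking $r=1$ gives complexity at least $(n-10)/16$. Taking $k=2$ gives a braid whose powers up to $(n-2)/80$ all lie in sliding circuits, although its only canonical reduction curve is not almost standard.

\section{Proof of Proposition~\ref{prop:search}}\label{sec:search}

We first treat one permutation braid $P$. Let $J$ be a set of punctures with $2\le|J|<n$, and work in the diagram of $P$. For $c\notin J$, let $Q(c)\subset\{NE,NW,SE,SW\}$ be the set of quadrants at $c$ that contain a point of $J$. Call $c$ \emph{rising} if $SW,NE\in Q(c)$, and \emph{falling} if $NW,SE\in Q(c)$. Introduce a variable $x_c$ if $J$ has points to the left and to the right of $c$, and a variable $y_c$ if $J$ has points above and below $c$. Let $\Sigma(P,J)$ be the following system.
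\begin{enumerate}
\item[(a)] $x_c\ge0$ if $SW,SE\in Q(c)$, and $x_c\le0$ if $NW,NE\in Q(c)$;\\
$y_c\ge0$ if $NE,SE\in Q(c)$, and $y_c\le0$ if $NW,SW\in Q(c)$.
\item[(b)] $x_c=y_c$ if $c$ is rising, and $x_c=-y_c$ if $c$ is falling.
\item[(c)] $x_c\le x_d$ if $c,d$ are rising and $d$ lies northwest of $c$, or if $c,d$ are falling and $d$ lies northeast of $c$.
\end{enumerate}
We regard the signs of $P*C$ as attached to the points of the diagram. Since the turn is clockwise, the sign $+1$ for $P*C$ means ``to the left of the disk''.

\begin{lemma}\label{lem:system}
\mbox{}
\begin{enumerate}
\item[(i)] Let $C$ enclose $J$, and possibly other punctures. If $C$ and $P*C$ are almost standard, then the signs $x$ of $C$ and $y$ of $P*C$ satisfy $\Sigma(P,J)$.
\item[(ii)] Let $(x,y)$ be a solution of\/ $\Sigma(P,J)$ with values $\pm1$. Let $C$ be the almost standard curve that encloses exactly $J$ and has signs $x$. Then $P*C$ is almost standard and has signs $y$.
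\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $C$ in minimal position with all rays, let $K$ be the disk it bounds, and call a ray \emph{free} if it misses $K$. For $c\in K$, conditions (a) and (b) are trivial. Let $c\notin K$. Comparison with a vertically convex representative shows that a vertical ray at $c$ is free: the upward one if $x_c=1$, the downward one if $x_c=-1$. Likewise a horizontal ray at $c$ is free: the leftward one if $y_c=1$, the rightward one if $y_c=-1$. A quadrant bounded by two free rays contains all of $K$ or none of it. A violation of (a) or (b) would give such a quadrant containing some but not all points of $J$.

For (c), let $c,d$ be rising with $d$ northwest of $c$. If $x_c=1$, then $y_c=1$, so the quadrant $NW$ at $c$ misses $K$. Thus $d\notin K$ and the upward ray at $d$ is free. The downward ray is not, since the vertical line through $d$ separates $J$. So $x_d=1$. Symmetrically, $x_d=-1$ implies $x_c=-1$. Hence $x_c\le x_d$. The falling case is the mirror image.

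(ii) Take a rectangle slightly larger than the bounding box of $J$. A puncture $c\notin J$ inside it has both variables, and is rising or falling. Let $Z_c$ be the quadrant at $c$ that is northern if and only if $x_c=1$, and western if and only if $y_c=1$. By (a) and (b), $Z_c$ contains no point of $J$.

Two quadrants $Z_c$ and $Z_d$ of opposite types are disjoint by (b) and (c). Two of adjacent types are also disjoint. For instance, if $Z_c$ has type $NW$ and $Z_d$ has type $NE$, then the highest point of $J$ lies to the right of $c$ and to the left of $d$. So the quadrants, slightly enlarged, cut four disjoint staircases, possibly empty, from the corners of the rectangle. What remains is a disk whose punctures are exactly those of $J$, and which is convex both vertically and horizontally. Its signs before and after the turn are $x$ and $y$. This holds by construction for the punctures inside the rectangle, and by (a) for those outside.
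\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Let $\gamma=P_l\cdots P_1$. We enlarge $J$ repeatedly, without changing the set of visible curves that enclose it. Each round goes as follows.

Replace $J$ by its orbit under the permutation of $\gamma$. If $J$ now contains all punctures, there is no such curve. Otherwise let $J_t$ be the image of $J$ under $P_t\cdots P_1$, so that $J_l=J_0$. Take a variable $v_{c,t}$ for each $t\in\Z/l\Z$ and each puncture $c\notin J_t$ between $\min J_t$ and $\max J_t$. For $t=1,\ldots,l$, impose $\Sigma(P_t,J_{t-1})$, with the variables at time $t-1$ as $x$ and those at time $t$ as $y$.

Every condition can be written with inequalities $\lambda\le\mu$, where $\lambda$ and $\mu$ are variables or their negatives; for instance $0\le\lambda$ means $-\lambda\le\lambda$. For values $\pm1$ this is an instance of $2$-satisfiability of size $O(n^2l)$. In time linear in this size, the algorithm of~\cite{APT79} finds either a solution with values $\pm1$, or a variable $v$ together with chains $v\le\cdots\le-v$ and $-v\le\cdots\le v$. The chains consist of given inequalities $\lambda\le\mu$ and their equivalent forms $-\mu\le-\lambda$.

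In the first case, Lemma~\ref{lem:system}~(ii) yields a visible curve enclosing exactly $J$, and we stop. In the second case, $v=v_{c,t}$ vanishes in every real solution. By Lemma~\ref{lem:system}~(i), every visible curve enclosing $J$ also encloses the starting point of the strand that is at $c$ at time $t$. Add this puncture to $J$ and begin a new round. There are fewer than $n$ rounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Put $m=8kr+1$, $N=m+8r$ and $\theta=2\pi(k+1)/N$. Then $n=m+N$ and
\begin{equation}\label{eq:farey}
(k+1)m=kN+1,\qquad m\theta=2\pi k+\frac{2\pi}N,\qquad r\theta<\frac\pi4 .
\end{equation}
Angles are measured clockwise.

\medskip\noindent\emph{The conjugacy class.}
Place $N$ punctures evenly on the unit circle and $m$ punctures evenly on a smaller concentric circle. Let $\alpha$ turn the outer ring through $\theta$ and the inner ring through $2\pi k/m$. It fixes a circle $C$ between the rings. By (\ref{eq:farey}), in $\alpha^{mN}$ the outer ring makes exactly one more full turn than the inner ring. So $\alpha^{mN}$ is a central element times an inverse Dehn twist about $C$, and $\R(\alpha)=\{C\}$.

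There is no other reduction system. Indeed, any other curve in a reduction system lies on one side of $C$. There $\alpha$ acts as a rotation of odd order which, by (\ref{eq:farey}), is transitive on the punctures. The quotient orbifold is a sphere with three holes, punctures or cone points in all. An invariant curve system, realized by geodesics of an invariant hyperbolic metric, would project to non-peripheral simple closed geodesics of the quotient, and there are none.

\medskip\noindent\emph{A family of conjugates.}
Choose a generic $\varphi\in(-2\pi/N,-\pi/N)$. For $j\in\Z/N\Z$, let $p_j$ be the point of the unit circle at angle $\varphi+j\theta$. These are the vertices of a regular $N$-gon, and their real parts are distinct and nonzero. By (\ref{eq:farey}), $p_0$ and $p_m$ are adjacent vertices, $p_m$ is the rightmost vertex, and $p_0$ is the second from the right. Put $p_j'=(1-\eta)p_j$, with $\eta>0$ much smaller than the differences of the real parts. As punctures take all the $p_j$ together with $p'_0,\ldots,p'_{m-1}$.

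For $0\le j<m$, the punctures $p_j$ and $p'_j$ are neighbors in the horizontal order. Call them the \emph{$j$-th pair}, and let $s_j$ be the Artin generator exchanging them. The $s_j$ commute. Let $\rho\in B_N$ be the permutation braid given by turning the $N$-gon through $\theta$. Let $W\in B_n$ be obtained from $\rho$ by doubling the strands that start at $p_0,\ldots,p_{m-1}$. The doubled strands end at $p_1,\ldots,p_m$. Since $p_0$ and $p_m$ lie to the right of all other vertices,
\begin{equation}\label{eq:shift}
Ws_j=s_{j+1}W\qquad(0\le j\le m-2).
\end{equation}
For $e=(e_0,\ldots,e_{m-1})\in\Z^m$ put $\beta(e)=Ws_0^{e_0}\cdots s_{m-1}^{e_{m-1}}$. If $e$ and $e'$ have the same sum, then (\ref{eq:shift}) gives
\begin{equation}\label{eq:conj}
\beta(e)=V\beta(e')V^{-1},\qquad
V=\prod_{j=1}^{m-1}s_j^{d_j},\quad d_j=\sum_{i<j}(e_i-e'_i).
\end{equation}

Now turn all punctures through $\theta$, and then move the puncture that has arrived at $p'_m$ back through $2\pi/N$ to $p'_0$. The inner punctures stay on their circle, and their angles increase in total by $m\theta-2\pi/N=2\pi k$. A motion of points on a circle is determined up to free homotopy by this total, so our motion is conjugate to $\alpha$.

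Its first part is the permutation braid $\beta(\varepsilon)$, where $\varepsilon_j=1$ if the real parts of $p_j$ and $p_{j+1}$ have opposite signs, and $\varepsilon_j=0$ otherwise. By (\ref{eq:farey}), $\sum\varepsilon_j=2k$. The second part can be straightened to a segment, along which the moving puncture crosses only $p_0$. So it is $s_0^{\pm1}$. Using (\ref{eq:conj}), we obtain an integer $K=2k\pm1$ such that $\beta(e)$ is conjugate to $\alpha$ whenever $\sum e_j=K$. The conjugators from our motion to these braids are products of the $s_j^{\pm1}$. Hence the unique reduction curve $C(e)$ of $\beta(e)$ encloses exactly one puncture of each pair.

\medskip\noindent\emph{The complexity.}
Let $e$ have ones at the indices $r,2r,\ldots,Kr$, let $e'$ have ones at the indices $8kr-r,\ldots,8kr-Kr$, and let all other entries be zero. Since $Kr<4kr$, we have $d_{4kr}=K$ in (\ref{eq:conj}).

Let $P$ and $P'$ be positive braids standardizing $C(e)$ and $C(e')$. Then $PV$ and $P'$ both standardize $C(e')$. Let $a$ and $c$ be the punctures of the $4kr$-th pair inside and outside $C(e')$, and let $b$ be an enclosed puncture of another pair. Then $\cross_V(a,c)-\cross_V(b,c)=K$. Crossing numbers add under composition, so Lemma~\ref{lem:cross} gives
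$$2k-1\le K\le\sup(P)+\sup(P').$$
Hence one of $C(e)$ and $C(e')$ has complexity at least $k$. Let $\beta$ be the corresponding braid.

\medskip\noindent\emph{The powers.}
It remains to show that no two strands cross twice in the positive braid $\beta^r$. In both $e$ and $e'$, the first $r$ and the last $r$ entries vanish, and any $r$ consecutive entries include at most one $1$.

In each factor $\beta$, a strand runs along a strand of $\rho$, which we call its \emph{carrier}. Between two factors each strand stays at its vertex, with one exception: the strand in position $n-1$ arrives at $p_m$ and leaves from $p_0$. Call this a \emph{jump}. A strand that has jumped runs through all $m$ pairs before it can jump again, so it jumps at most once in $\beta^r$.

Fix two strands. If they share a carrier throughout, they cross at most once, because the ones are $r$ apart. Otherwise they begin or cease to share a carrier only at a jump, and a shared carrier lasts for $m>r$ factors. So the factors in which their carriers differ are consecutive. In the remaining factors they form one of the first $r$ or last $r$ pairs, and do not cross.

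While the carriers differ, consider the chord joining them. It turns through $\theta$ in each factor, and the strands cross exactly when it passes through the vertical. At a jump it turns through $\pm\pi/N$, without passing through the vertical, since its other end lies to the left of both $p_0$ and $p_m$. Two crossings would require a total turn of at least $\pi$, whereas $r\theta+2\pi/N<\pi$. So $\beta^r$ is a permutation braid, and so are its prefixes $\beta^j$. \qed

\end{document}
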